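\documentclass[12pt]{amsart}
\usepackage[margin=1in,includeheadfoot]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{slashed}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Energy identity for approximate Dirac-harmonic maps]{A short proof of the energy identity for approximate Dirac-harmonic maps from surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jost, Liu and Zhu proved an energy identity for approximate Dirac-harmonic maps from a compact surface under Dirichlet and chiral boundary conditions. We give a short proof that covers interior and boundary blow-up together. The map and the spinor are combined into one solution of a Cauchy--Riemann inequality, and a single weighted $L^2$ estimate controls the energy and the oscillation on every neck. The proof also shows that the bubbles formed at the boundary are connected to the limit map, which they left open.
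\end{abstract}
\maketitle

\section{Introduction}

Dirac-harmonic maps couple a map from a Riemann surface into a Riemannian manifold with a spinor field along that map. They were introduced by Chen, Jost, Li and Wang \cite{CJLW1,CJLW2} as a version of the supersymmetric sigma model with commuting variables. Since their action is unbounded below, existence has been approached through a parabolic-elliptic flow on surfaces with boundary \cite{CJSZ,JLZflow}, whose time slices solve the equations only up to an error. Since the action is conformally invariant, such approximate solutions can concentrate, and one needs to know that all the energy lost in the limit is carried by bubbles. Jost, Liu and Zhu proved this at interior points in \cite{JLZint} and at boundary points in \cite{JLZ}. In this paper we obtain both results from one estimate.

The setting is as follows. Let $M$ be a compact connected Riemannian spin surface with smooth boundary and spinor bundle $\Sigma M$, and let $N\subset\R^K$ be a closed Riemannian manifold with curvature tensor $R^N(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. We consider pairs $(\phi,\psi)$, where $\phi:M\to N$ and $\psi=\psi^i\otimes\partial_i$ is a section of $\Sigma M\otimes\phi^*TN\subset\Sigma M\otimes\R^K$. Let $e_1,e_2$ be a local orthonormal frame, let $\slashed D$ be the Dirac operator along $\phi$, and set
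\begin{equation}\label{eq:defects}
\begin{aligned}
\tau(\phi,\psi)&=\operatorname{tr}\nabla d\phi-\tfrac12\langle\psi^i,e_k\cdot\psi^j\rangle\,R^N(\partial_i,\partial_j)\,d\phi(e_k),\\
h(\phi,\psi)&=\slashed D\psi .
\end{aligned}
\end{equation}
The Euler--Lagrange equations of $\int_M(|d\phi|^2+\langle\psi,\slashed D\psi\rangle)$ are $\tau=h=0$, and their solutions are the \emph{Dirac-harmonic maps}. A pair for which $\tau$ and $h$ are merely controlled is an \emph{approximate Dirac-harmonic map}. (In \cite{JLZ} these two error terms are written using the second fundamental form of $N$.) The boundary conditions are
\begin{equation}\label{eq:bc}
\phi=\varphi,\qquad \mathcal B\psi=\mathcal B\chi\qquad\text{on }\partial M,
\end{equation}
where $\mathcal B=\frac12(\mathrm{Id}\pm\vec n\cdot G)$ is the chiral boundary operator, $\vec n$ is the outer unit normal and $G=ie_1\cdot e_2$; see \cite{CJWZ}.

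The blow-up theory of harmonic maps begins with Sacks and Uhlenbeck \cite{SU}. For the energy identity and the no neck property of harmonic and approximate harmonic maps we refer to \cite{Parker,DT,QT,LW,WWZ}, and for the Dirichlet problem to \cite{HW}. Exact Dirac-harmonic maps on closed surfaces are treated in \cite{CJLW1,Zhao,Liu}.

We use the energies
\[
E(\phi;U)=\int_U|\nabla\phi|^2,\qquad E(\psi;U)=\int_U|\psi|^4,\qquad E(\phi,\psi;U)=E(\phi;U)+E(\psi;U),
\]
and omit $U$ when it is the whole domain. A \emph{bubble} of a sequence $(\phi_n,\psi_n)$ at a point $p$ is a Dirac-harmonic sphere $(\sigma,\xi)$ of positive energy which, on $\C$ minus a finite set, is the limit of rescalings $(\phi_n,\lambda_n^{1/2}\psi_n)(x_n+\lambda_nz)$ with $x_n\to p$ and $\lambda_n\to0$. The following statement contains \cite[Theorem 1.1]{JLZ}.

\begin{thm}\label{thm:main}
Let $\varphi\in C^2(\partial M,N)$ and $\chi\in C^1(\partial M,\Sigma M\otimes\varphi^*TN)$. Let $(\phi_n,\psi_n)$ be pairs of class $C^2\times C^1$ on $M$ that satisfy \eqref{eq:bc} and
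\[
E(\phi_n,\psi_n)+\|\tau(\phi_n,\psi_n)\|_{L^2}+\|h(\phi_n,\psi_n)\|_{L^4}\le\Lambda ,
\]
and that converge weakly in $W^{1,2}\times L^4$ to $(\phi,\psi)$. Let $\epsilon_0$ be the constant of Lemma \ref{lem:reg}. After passing to a subsequence, the blow-up set
\[
\mathcal S=\bigcap_{r>0}\Big\{x\in M:\ \liminf_{n\to\infty}E(\phi_n,\psi_n;D_r(x))\ge\epsilon_0\Big\}
\]
is a finite, possibly empty set $\{p_1,\dots,p_I\}$, and the following hold.
\begin{itemize}
\item[(1)] $(\phi_n,\psi_n)\rightharpoonup(\phi,\psi)$ in $W^{2,2}_{loc}(M\setminus\mathcal S)\times W^{1,2}_{loc}(M\setminus\mathcal S)$.
\item[(2)] At each $p_i$ there are finitely many bubbles $(\sigma_i^l,\xi_i^l)$, $1\le l\le L_i$, such that
\[
\lim_{n\to\infty}E(\phi_n)=E(\phi)+\sum_{i,l}E(\sigma_i^l),\qquad
\lim_{n\to\infty}E(\psi_n)=E(\psi)+\sum_{i,l}E(\xi_i^l).
\]
\item[(3)] $\phi$ is continuous on $M$, and $\{\phi(p_i)\}\cup\bigcup_l\sigma_i^l(S^2)$ is connected for every $i$. In particular, both
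\[
\phi(M\setminus\partial M)\cup\bigcup_{p_i\notin\partial M}\bigcup_l\sigma_i^l(S^2)
\qquad\text{and}\qquad
\phi(M)\cup\bigcup_{i,l}\sigma_i^l(S^2)
\]
are connected.
\end{itemize}
\end{thm}

\begin{rem}
For $p_i\in\partial M$, assertion (3) answers the question left open in \cite[Remark 1.2]{JLZ}; we have not found it in the literature. The set $\mathcal S$ will be the set of atoms of the limiting energy measure, so it does not depend on which small energy constant is used. The set defined in the same way by the original sequence is contained in $\mathcal S$, and so is also finite.
\end{rem}

The proof in \cite{JLZ} quotes the interior theorem of \cite{JLZint}, which rests on a three circle theorem. It then reduces to the case of one bubble, proves a boundary Pohozaev identity, and estimates the spinor and the map by two different decompositions of the neck. We use none of these steps. After reflection across the boundary, $\phi_z$ and $\psi$ satisfy one linear Cauchy--Riemann inequality on a full disc. In cylindrical coordinates they obey a Poincar\'e inequality on each circle, with no mean value subtracted. For the spinor this is because it is antiperiodic. For the map it follows from oddness at the boundary and from Pohozaev's identity in the interior. An integration by parts with an exponential weight then gives decay along the neck. Finally, at boundary points we rescale only about centres on the boundary. Every neck is then a round annulus or half annulus, and one induction produces all the bubbles.

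Several ingredients are borrowed. The odd reflection of $\phi-\varphi$ is used in \cite{JLZ}, and the chiral reflection is familiar from the super-Liouville equation \cite{JWZZ,LZ}. Huang and Wang \cite{HW} observed for harmonic maps that a Dirichlet condition makes boundary necks easy to control. Our Pohozaev identity comes from the quadratic differential of \cite{CJLW2}, and is a complex form of the one in \cite{JLZint}. A first order treatment of necks, in which the Hopf differential controls the residue of $\phi_z$, appears for harmonic maps in \cite{WWZ}. The weight is that of Agmon's method \cite{Agmon}, and the choice of scales follows \cite{Parker}, \cite[Section 4.7]{MS} and \cite{WWZ}. Apart from linear elliptic estimates, we quote only the two classical results stated as Theorems \ref{thm:remove} and \ref{thm:carleman}.

As in \cite{JLZ}, the theorem applies to the flow $\partial_t\phi=\tau(\phi,\psi)$, $\slashed D\psi=0$ with the boundary conditions \eqref{eq:bc}.

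\begin{cor}
Let $(\phi,\psi)$ be a global solution of this flow, such as those of \cite{JLZflow}, whose time slices are of class $C^2\times C^1$ for large $t$, and which satisfies $\sup_tE(\phi(t),\psi(t))+\int_0^\infty\!\int_M|\partial_t\phi|^2<\infty$. Then all conclusions of Theorem \ref{thm:main} hold along some sequence of times $t_n\to\infty$.
\end{cor}

Indeed, it suffices to choose $t_n$ with $\|\partial_t\phi(t_n)\|_{L^2}\to0$.

Section 2 contains the first order inequality, small energy regularity, the Poincar\'e inequality on circles and a Liouville theorem. In Section 3 we prove the neck estimate and then Theorem \ref{thm:main}.

\medskip
\noindent\textbf{Notations:} We write $z=x^1+ix^2$ and $\R^2_+=\{x^2\ge0\}$. The closed disc with centre $x$ and radius $r$ is $D_r(x)$, and $D_r=D_r(0)$, $D=D_1$, $D^+=D\cap\R^2_+$. Integrals and oscillations are taken over the part of a set on which the field is defined. The constant $C_N$ depends only on $N$, and $C$ depends only on $N$ and $\Lambda$.

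\section{Some basic lemmas}

Each point of $M$ is the centre of a conformal chart onto $D$ or $D^+$. Suppose that the metric in this chart is $e^{2w}|dz|^2$. Passing to the flat metric and multiplying $\psi$ and $\chi$ by $e^{w/2}$ preserves the energies and \eqref{eq:bc}, and multiplies $\tau$ and $h$ by $e^{2w}$ and $e^{3w/2}$. After enlarging $\Lambda$, we may therefore work in the following class.

\begin{defn}
Let $\Omega$ be $D$ or $D^+$ with the flat metric. A pair $(\phi,\psi)$ of class $C^2\times C^1$ on $\Omega$ is \emph{controlled} if $E(\phi,\psi)+\|\tau\|_{L^2}+\|h\|_{L^4}\le\Lambda$ and, when $\Omega=D^+$, it satisfies \eqref{eq:bc} on $[-1,1]$ for some data with $\|\varphi'\|_{C^1}+\|\chi\|_{C^1}\le\Lambda$.
\end{defn}

For $\lambda\le1$, the rescaling
\begin{equation}\label{eq:scale}
(\phi,\psi)\mapsto(\phi,\lambda^{1/2}\psi)(x+\lambda z)
\end{equation}
preserves the energies and multiplies $\|\tau\|_{L^2}$ and $\|h\|_{L^4}$ by $\lambda$. For real $x$ it multiplies the bound on the boundary data by at most $\lambda^{1/2}$. So a controlled pair, restricted to a smaller disc or to a half disc centred on $\R$ and rescaled to unit size, is controlled with the same $\Lambda$.

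Write $\psi=(\psi_1,\psi_2)$, with Clifford multiplication $e_1\psi=(\psi_2,-\psi_1)$ and $e_2\psi=(i\psi_2,i\psi_1)$, and put
\[
a=\overline{\psi_1},\qquad b=\psi_2,\qquad \rho=(|\nabla\phi|^2+|\psi|^4)^{1/2}.
\]
From now on a dot denotes the complex \emph{bilinear} product on $\C^K$. We write $\nabla_z,\nabla_{\bar z}$ for the covariant derivatives in $\phi^*TN\otimes\C$, which are the tangential parts of $\partial_z,\partial_{\bar z}$. Then \eqref{eq:defects} reads
\begin{equation}\label{eq:complex}
4\nabla_{\bar z}\phi_z=R^N(a,b)\phi_{\bar z}+R^N(\bar a,\bar b)\phi_z+\tau,\qquad
2\nabla_{\bar z}a=-\overline{h_2},\qquad 2\nabla_{\bar z}b=h_1 .
\end{equation}
The normal parts of $\phi_{z\bar z}$, $a_{\bar z}$ and $b_{\bar z}$ are given by the second fundamental form. Hence
\begin{equation}\label{eq:rough}
|\Delta\phi|\le C_N\rho|\nabla\phi|+|\tau|,\qquad |(a,b)_{\bar z}|\le C_N\rho|\psi|+|h| .
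\end{equation}

If $\Omega=D$, set $u=\phi$ and $s=(a,b)$. If $\Omega=D^+$, extend $\varphi$ and $\chi$ independently of $x^2$ and set
\[
u=\phi-\varphi,\qquad s=(s_1,s_2)=(a-\overline{\chi_1},\,b-\chi_2).
\]
On the real axis $\vec n\cdot G\,\psi=(-i\psi_2,i\psi_1)$. So \eqref{eq:bc} says that $u=0$ and $s=\kappa(\overline{s_2},\overline{s_1})$ there, where $\kappa=\mp i$. We extend the fields to $D$ by
\begin{equation}\label{eq:reflect}
u(\bar z)=-u(z),\qquad s(\bar z)=\kappa\big(\overline{s_2(z)},\overline{s_1(z)}\big),\qquad\rho(\bar z)=\rho(z).
\end{equation}
In both cases we put $f=u_z$ and $v=(f,s)$. Note that $|\nabla u|=2|f|$.

\begin{lem}\label{lem:first}
For a controlled pair, $v$ is Lipschitz on $D$, and there is a function $g\ge0$ such that almost everywhere on $D$
\begin{equation}\label{eq:CR}
|f_{\bar z}|\le C_N\rho|f|+g,\qquad |s_{\bar z}|\le C_N\rho|s|+g,\qquad \rho\le C(|f|+|s|^2+1).
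\end{equation}
Moreover $\|\rho\|_{L^2}+\|f\|_{L^2}+\|s\|_{L^4}+\|g\|_{L^2}\le C$.
\end{lem}

\begin{proof}
On $\Omega$ this follows from \eqref{eq:rough} with $g=C(1+\rho)+|\tau|+|h|$, because $|\nabla\phi|$ and $|\psi|$ differ from $2|f|$ and $|s|$ by at most $\Lambda$. Let $\Omega=D^+$. Then $f(\bar z)=-\overline{f(z)}$, and $f$ is purely imaginary on the real axis. So $f$, like $s$, is continuous across the axis, and $v$ is Lipschitz. The functions $|f|$, $|s|$, $|f_{\bar z}|$, $|s_{\bar z}|$ are even in $x^2$, so it remains to extend $g$ evenly.
\end{proof}

Small energy regularity now follows from the usual absorption argument \cite{SU}, with no separate boundary case.

\begin{lem}\label{lem:reg}
There is $\epsilon_0=\epsilon_0(N)>0$ with the following property. If a pair is controlled, $D_{2\lambda}(x)\subset D$ and $\int_{D_{2\lambda}(x)}\rho^2\le2\epsilon_0$, then $\tilde\rho=\lambda\rho(x+\lambda z)$ and $\tilde v=(\lambda f,\lambda^{1/2}s)(x+\lambda z)$ satisfy
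\[
\|\tilde\rho\|_{L^8(D)}+\|\tilde v\|_{W^{1,2}(D)}\le C .
\]
\end{lem}

\begin{proof}
The rescaled functions satisfy the conclusions of Lemma \ref{lem:first} on $D_2$, with $\tilde g=\lambda^{3/2}g(x+\lambda z)$. Let $\eta\in C_c^\infty(D_2)$ equal $1$ on $D_{3/2}$. By Cauchy's formula and the Hardy--Littlewood--Sobolev inequality, with an absolute constant $c$,
\[
\|\eta\tilde v\|_{L^{16}}\le c\|(\eta\tilde v)_{\bar z}\|_{L^{16/9}}\le cC_N\|\tilde\rho\|_{L^2(D_2)}\|\eta\tilde v\|_{L^{16}}+C .
\]
For small $\epsilon_0$ this bounds $\tilde v$ in $L^{16}(D_{3/2})$. By \eqref{eq:CR}, $\tilde\rho$ is then bounded in $L^8(D_{3/2})$ and $\tilde v_{\bar z}$ in $L^2(D_{3/2})$. The interior $L^2$ estimate for $\partial_{\bar z}$ finishes the proof.
\end{proof}

\begin{cor}\label{cor:compact}
Let $X$ be a spin surface, with or without boundary. Let $(\phi_n,\psi_n)$ have bounded energy and, in some chart about each point of $X$, be defined and controlled for large $n$. Then there is a finite set $Z$ such that a subsequence converges to a pair $(\phi,\psi)$ weakly in $W^{2,2}_{loc}\times W^{1,2}_{loc}$ on $X\setminus Z$, and
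\[
|\nabla\phi_n|^2\rightharpoonup|\nabla\phi|^2+\sum_{y\in Z}m'_y\delta_y,\qquad
|\psi_n|^4\rightharpoonup|\psi|^4+\sum_{y\in Z}m''_y\delta_y
\]
as measures on $X$, where $m_y:=m'_y+m''_y\ge\epsilon_0$. On compact subsets of $X\setminus Z$, the maps $\phi_n$ converge uniformly, and $\nabla\phi_n$, $\psi_n$ converge in $L^p$ for all $p<\infty$.
\end{cor}

\begin{proof}
Pass to a subsequence along which both measures converge. Let $Z$ be the set of points to which the sum of their limits gives mass at least $\epsilon_0$. Lemma \ref{lem:reg} bounds the sequence in $W^{2,2}\times W^{1,2}$ near every other point, and Rellich's theorem gives the rest.
\end{proof}

We need Pohozaev's identity only in the interior, in the following form.

\begin{lem}\label{lem:poho}
Let $(\phi,\psi)$ be controlled on $D$, and let $\omega=2\,\phi_z\cdot\phi_z\,dz+a\cdot db$. Then
\[
\Big|\int_{\partial D_r(x)}(z-x)\,\omega\Big|\le Cr\qquad\text{for }|x|\le\tfrac14,\ 0<r\le\tfrac14 .
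\]
\end{lem}

\begin{proof}
As $a$ is tangent to $N$, we have $a\cdot db=a\cdot\nabla_zb\,dz+a\cdot\nabla_{\bar z}b\,d\bar z$. Therefore
\[
d(a\cdot db)=\big(\nabla_{\bar z}a\cdot\nabla_zb-\nabla_za\cdot\nabla_{\bar z}b+a\cdot R^N(\phi_{\bar z},\phi_z)b\big)\,d\bar z\wedge dz .
\]
No second derivatives occur on the right, so by approximation this identity and Stokes' formula are valid for $C^1$ sections. By \eqref{eq:complex} and the symmetries of $R^N$,
\[
2(\phi_z\cdot\phi_z)_{\bar z}=\phi_z\cdot R^N(a,b)\phi_{\bar z}+\phi_z\cdot\tau=-a\cdot R^N(\phi_{\bar z},\phi_z)b+\phi_z\cdot\tau .
\]
The curvature terms cancel in $d\omega$, and \eqref{eq:complex} gives $|d\omega|\le C(|\nabla\phi||\tau|+|\nabla s||h|)$. Also $|dz\wedge\omega|\le C|\psi||h|$. By Lemma \ref{lem:first}, $\|s_{\bar z}\|_{L^{4/3}}\le C\|\rho\|_{L^2}\|s\|_{L^4}+C\le C$. So $\|\nabla s\|_{L^{4/3}(D_{1/2})}\le C$ by the Calder\'on--Zygmund estimate. By Stokes' formula, the integral in the statement is at most
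\[
r\int_{D_r(x)}|d\omega|+\int_{D_r(x)}|dz\wedge\omega|\le Cr+C|D_r|^{1/2}\|\psi\|_{L^4}\|h\|_{L^4}\le Cr.\qedhere
\]
\end{proof}

Fix a centre $x\in D_{1/4}$, which is required to be real if $\Omega=D^+$. Write $z=x+e^\zeta$ with $\zeta=t+i\theta$, and set
\begin{equation}\label{eq:V}
V=(F,S)=(e^\zeta f,\ e^{\zeta/2}s).
\end{equation}
Under $\theta\mapsto\theta+2\pi$ the function $F$ is unchanged and $S$ changes sign.

\begin{cor}[Poincar\'e inequality on circles]\label{cor:circle}
For a controlled pair on $D$ or $D^+$, and for $e^t\le\frac14$,
\[
\int_0^{2\pi}|V|^2\,d\theta\le C\int_0^{2\pi}|V_\theta|^2\,d\theta+Ce^t .
\]
\end{cor}

\begin{proof}
All integrals are over $0\le\theta\le2\pi$. The frequencies of $S$ are half odd integers, so $\int|S|^2\le4\int|S_\theta|^2$. Let $F_0$ be the mean of $F$, so that $\int|F-F_0|^2\le\int|F_\theta|^2$. It remains to estimate $F_0$. Since $F=\frac12(u_t-iu_\theta)$, the vector $F_0=\frac1{4\pi}\int u_t$ is real.

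If $\Omega=D^+$, then $u$ is odd in $\theta$ and $F_0=0$. If $\Omega=D$, then along the circle
\[
(z-x)\,\omega=\big(2iF\cdot F+S_1\cdot\partial_\theta S_2-\tfrac i2S_1\cdot S_2\big)\,d\theta ,
\]
so Lemma \ref{lem:poho} gives $|\int F\cdot F|\le C\int|S_\theta|^2+Ce^t$. As $F_0$ is real,
\[
2\pi|F_0|^2=\int F\cdot F-\int(F-F_0)\cdot(F-F_0)\le C\int|V_\theta|^2+Ce^t.\qedhere
\]
\end{proof}

We close the section with two known results and a consequence of them. Note first that a Dirac-harmonic map of class $W^{2,2}_{loc}\times W^{1,2}_{loc}$ is smooth in the interior. This follows from the $L^p$ and Schauder estimates, because $\rho\in L^p_{loc}$ for all $p<\infty$.

\begin{thm}[{\cite[Section 4]{CJLW2}}]\label{thm:remove}
A smooth Dirac-harmonic map of finite energy on a punctured disc extends smoothly over the puncture.
\end{thm}

\begin{thm}[Carleman similarity principle, {\cite[Section 2]{FHS}}]\label{thm:carleman}
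Let $U\subset\C$ be open and connected, and let $p>2$. Suppose that $w\in W^{1,p}_{loc}(U,\C^k)$ satisfies $|w_{\bar z}|\le q|w|$ with $q\in L^p_{loc}(U)$. Then either $w\equiv0$ or the zeros of $w$ are isolated.
\end{thm}

(The result is usually stated for an equation $w_{\bar z}=Bw$ with $B\in L^p_{loc}$. Take $B=w_{\bar z}\bar w^T/|w|^2$ where $w\ne0$, and $B=0$ elsewhere.)

For smooth fields without punctures, the next lemma is \cite[Theorem 1.4]{JLZflow}. The last step of the proof is Lemaire's argument \cite{Lemaire}.

\begin{lem}\label{lem:liouville}
Let $Z\subset\R^2_+$ be finite, and let $(\phi,\psi)$ be a Dirac-harmonic map of finite energy and of class $W^{2,2}_{loc}\times W^{1,2}_{loc}$ on $\R^2_+\setminus Z$. If $\phi$ is constant and $\mathcal B\psi=0$ on $\R\setminus Z$, then $\phi$ is constant and $\psi\equiv0$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:remove} we may assume that $Z\subset\R$. Reflect as in \eqref{eq:reflect}, with $\varphi$ constant and $\chi=0$. Then $v\in W^{1,2}_{loc}(\C\setminus Z)$, and the first two inequalities of \eqref{eq:CR} hold with $g=0$. Thus $\rho\in L^p_{loc}$ and $v\in W^{1,p}_{loc}$ on $\C\setminus Z$ for all $p<\infty$. In particular $v$ is continuous there.

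Suppose that $H$ is holomorphic in the open upper half plane, lies in $L^1$ or $L^2$, and extends continuously to $\R\setminus Z$ with values in $[0,\infty)$. Then $H\equiv0$. Indeed, $H$ extends to $\C\setminus Z$ by Schwarz reflection. Local integrability allows at most simple poles, and a simple pole would make $H$ change sign on $\R$. So $H$ is entire and lies in $L^1$ or $L^2$, and hence vanishes.

By \eqref{eq:complex}, $H=\bar\kappa\,a\cdot b\in L^2$ is holomorphic, and $H=|a|^2=|b|^2$ on $\R\setminus Z$. So $s=0$ on $\R\setminus Z$, and $s\equiv0$ by Theorem \ref{thm:carleman}. Now $H=-f\cdot f\in L^1$ is holomorphic, again by \eqref{eq:complex}, and $H=|f|^2$ on $\R\setminus Z$. In the same way, $f\equiv0$.
\end{proof}

\section{Energy identity and no neck property}

We first prove the neck estimate, then treat a single blow-up point, and finally deduce Theorem \ref{thm:main}.

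\begin{prop}\label{prop:neck}
There are $\epsilon\in(0,\epsilon_0/3]$ and $\alpha\in(0,\frac14]$, depending only on $N$ and $\Lambda$, with the following property. Let $(\phi,\psi)$ be controlled on $\Omega$, and let $x\in D_{1/4}$, with $x$ real if $\Omega=D^+$. Suppose that $0<r<\delta\le\frac14$ and
\[
E\big(\phi,\psi;D_\delta(x)\setminus D_r(x)\big)\le3\epsilon .
\]
Then for all $R\ge e^3$ with $Rr<\delta/R$, the annulus $A=D_{\delta/R}(x)\setminus D_{Rr}(x)$ satisfies
\[
E(\phi,\psi;A)+\osc_A\phi\le CR^{-\alpha}.
\]
\end{prop}

\begin{proof}
We work in the variables $(t,\theta)$, with $V$ as in \eqref{eq:V} and $P=e^t\rho$. Let $J=[\log r+1,\log\delta-1]$. By \eqref{eq:CR},
\begin{equation}\label{eq:cyl}
|V_{\bar\zeta}|\le C_NP|V|+2e^{3t/2}g\qquad\text{for }t\in J .
\end{equation}
A \emph{segment} is a set $Q=J'\times[0,2\pi]$, where $J'\subset J$ is an interval of length one. The corresponding annulus is covered by a bounded number of discs $D_\lambda(y)$ with $\lambda=|y-x|/4$ and $D_{2\lambda}(y)\subset D_\delta(x)\setminus D_r(x)$. So Lemma \ref{lem:reg} gives $\|V\|_{L^2(Q)}+\|P\|_{L^8(Q)}\le C$. Since $\|P\|^2_{L^2(Q)}\le6\epsilon$, interpolation yields
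\begin{equation}\label{eq:segment}
\|V\|_{L^2(Q)}\le C,\qquad\|P\|_{L^4(Q)}\le C\epsilon^{1/6}.
\end{equation}

Put
\[
\ell(t)=\operatorname{dist}(t,\R\setminus J),\qquad\eta=\min(\ell,1)\,e^{\alpha\ell},\qquad W=\eta V,
\]
and take norms over $\R\times[0,2\pi]$. The function $W$ is Lipschitz and vanishes for $t\notin J$, and each of its components is periodic or antiperiodic in $\theta$. Integration by parts therefore gives $\|\nabla W\|_{L^2}=2\|W_{\bar\zeta}\|_{L^2}$. Corollary \ref{cor:circle}, multiplied by $\eta^2$ and integrated in $t$, gives $\|W\|_{L^2}\le C\|\nabla W\|_{L^2}+C\|\eta e^{t/2}\|_{L^2}$. Together with \eqref{eq:cyl}, these imply
\[
\|W\|_{W^{1,2}}\le C\big(\|PW\|_{L^2}+\|\eta'V\|_{L^2}+\|\eta e^{3t/2}g\|_{L^2}+\|\eta e^{t/2}\|_{L^2}\big).
\]
We estimate the terms on the right.
\begin{itemize}
\item Cover $J\times[0,2\pi]$ by segments, each point being covered at most three times. By \eqref{eq:segment} and Sobolev's inequality on each segment,
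\[
\|PW\|_{L^2}^2\le\sum_Q\|P\|_{L^4(Q)}^2\|W\|_{L^4(Q)}^2\le C\epsilon^{1/3}\|W\|^2_{W^{1,2}} .
\]
\item We have $|\eta'|\le\alpha\eta$ where $\ell>1$, and $|\eta'|\le2$ on the two end segments. So $\|\eta'V\|_{L^2}\le\alpha\|W\|_{L^2}+C$ by \eqref{eq:segment}.
\item On $J$ we have $\ell\le-t$, hence $\eta\le e^{-t/4}$. The last two terms are thus at most $C$, because $\iint e^{2t}g^2\,dt\,d\theta\le\|g\|^2_{L^2(D)}$.
\end{itemize}
It follows that $\|W\|_{W^{1,2}}\le C(\epsilon^{1/6}+\alpha)\|W\|_{W^{1,2}}+C$, with $C$ independent of $\epsilon$ and $\alpha$. We fix $\epsilon$ and $\alpha$ so small that the first term can be absorbed, and obtain
\[
\|W\|_{W^{1,2}}\le C .
\]

If $Q$ is the segment centred at a point $t$ with $\ell(t)\ge2$, this gives $\|V\|_{L^4(Q)}\le Ce^{-\alpha\ell(t)}$. The gradient of $u$ in the variables $(t,\theta)$ has length $2|F|$. By the inequalities of H\"older and Morrey,
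\[
\int_Q(|F|^2+|S|^4)+\osc_Qu\le Ce^{-\alpha\ell(t)} .
\]
On $A$ we have $\ell\ge\log R-1\ge2$. Summing over consecutive segments that cover $A$, we get
\[
\int_A(|f|^2+|s|^4)+\osc_Au\le CR^{-\alpha}.
\]
Since $A\subset D_{1/R}(x)$, passing from $(u,s)$ back to $(\phi,\psi)$ adds at most $C/R$.
\end{proof}

\begin{thm}\label{thm:local}
Let $(\phi_n,\psi_n)$ be controlled on $\Omega$. Suppose that on $\Omega\cap\{|z|<1\}$ they converge to $(\phi,\psi)$ as in Corollary \ref{cor:compact}, with $Z=\{0\}$ and with masses $m',m''$ at $0$. Then $\phi$ extends continuously to $0$, and a subsequence has finitely many bubbles $(\sigma^l,\xi^l)$ at $0$ such that
\[
m'=\sum_lE(\sigma^l),\qquad m''=\sum_lE(\xi^l),
\]
and $\{\phi(0)\}\cup\bigcup_l\sigma^l(S^2)$ is connected.
\end{thm}

\begin{proof}
Let $m=m'+m''\ge3\epsilon$, and write $\mu_n=E(\phi_n,\psi_n;\,\cdot\,)$. Define the \emph{level} of the blow-up point to be $\lfloor m/\epsilon\rfloor$ if $\Omega=D$, and $\lfloor m/\epsilon\rfloor+1$ if $\Omega=D^+$. We keep $\Lambda$, and hence $\epsilon$, fixed, and argue by strong induction on the level.

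\medskip
\noindent\textbf{Step 1: the scale.} Fix $\delta\le\frac14$ with $E(\phi,\psi;D_{2\delta})<\epsilon$. Then $\mu_n(D_{2\delta})\le m+2\epsilon$ for large $n$. Consider the discs $D_r(x)$ with $|x|\le\delta$ and $r\le\delta$, and with $x$ real if $\Omega=D^+$, that satisfy
\[
\mu_n(D_r(x))\ge m-\epsilon .
\]
Let $D_{r_n}(x_n)$ be one of least radius; it exists by continuity, and $r_n>0$. Each fixed disc $D_r$ with $r\le\delta$ qualifies for large $n$, so $r_n\to0$. The limit of $\mu_n$ has no atom other than $0$, so $x_n\to0$. Moreover $\mu_n(D_\delta(x_n)\setminus D_{r_n}(x_n))\le3\epsilon$. By Proposition \ref{prop:neck}, for each $R\ge e^3$ and all large $n$,
\begin{equation}\label{eq:neck}
\mu_n(A_{n,R})+\osc_{A_{n,R}}\phi_n\le CR^{-\alpha},\qquad A_{n,R}=D_{\delta/R}(x_n)\setminus D_{Rr_n}(x_n).
\end{equation}

\medskip
\noindent\textbf{Step 2: the rescaled limit.} The pairs $(\phi_n,r_n^{1/2}\psi_n)(x_n+r_nz)$ are defined on domains that exhaust $X=\C$ if $\Omega=D$, and $X=\R^2_+$ if $\Omega=D^+$. Corollary \ref{cor:compact} gives a subsequence, a limit $(\sigma,\xi)$ of finite energy, a finite set $\tilde Z\subset X$, and masses $m'_y,m''_y$ for $y\in\tilde Z$. By the scaling rules stated after \eqref{eq:scale}, the error terms tend to zero, so $(\sigma,\xi)$ is Dirac-harmonic on $X\setminus\tilde Z$.

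If $X=\C$, then $(\sigma,\xi)$ extends to a Dirac-harmonic sphere, by conformal invariance and Theorem \ref{thm:remove}. If $X=\R^2_+$, the same scaling rules show that $\sigma$ is constant and $\mathcal B\xi=0$ on $\R\setminus\tilde Z$. Then $\sigma$ is constant and $\xi\equiv0$ by Lemma \ref{lem:liouville}. In either case $\sigma$ is continuous on $X\cup\{\infty\}$.

For fixed large $R$, as $n\to\infty$,
\[
E(\phi_n;D_{\delta/R}(x_n))\to m'+E(\phi;D_{\delta/R}),\qquad
E(\phi_n;D_{Rr_n}(x_n))\to E(\sigma;D_R)+\sum_{y\in\tilde Z}m'_y ,
\]
and likewise for the spinors. By \eqref{eq:neck} the two limits differ by at most $CR^{-\alpha}$. Letting $R\to\infty$, we find
\begin{equation}\label{eq:split}
m'=E(\sigma)+\sum_{y\in\tilde Z}m'_y,\qquad m''=E(\xi)+\sum_{y\in\tilde Z}m''_y .
\end{equation}
If $0<|z|<\delta/R$ and $|w|>R$, then $z$ and $x_n+r_nw$ lie in $A_{n,R}$ for large $n$. So \eqref{eq:neck} also gives $|\phi(z)-\sigma(w)|\le CR^{-\alpha}$. Hence $\phi$ extends continuously to $0$, with
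\begin{equation}\label{eq:touch}
\phi(0)=\sigma(\infty).
\end{equation}

\medskip
\noindent\textbf{Step 3: the induction.} Every $y\in\tilde Z$ has smaller level than the original point. If $X=\R^2_+$ and $y\notin\R$, this is because $m_y\le m$ by \eqref{eq:split} and $y$ is an interior point. In all other cases $m_y\le m-\epsilon$, since otherwise $D_{r_n/2}(x_n+r_ny)$ would qualify in Step 1 for large $n$, contrary to the minimality of $r_n$.

Restrict the rescaled sequence to a small disc or half disc about $y$ and dilate it to unit size. It is controlled with the same $\Lambda$, so the induction hypothesis applies. Passing to a subsequence for each $y$ in turn, we obtain finitely many bubbles at $y$ whose energies add up to $m'_y$ and $m''_y$, and whose images form a connected set together with $\sigma(y)$. A composition of rescalings is a rescaling, so these are bubbles of the original sequence at $0$.

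Take all these bubbles, and add $(\sigma,\xi)$ if its energy is positive. The energy identities follow from \eqref{eq:split}. The image of $\sigma$ is connected, and it contains every $\sigma(y)$ and, by \eqref{eq:touch}, the point $\phi(0)$. If $(\sigma,\xi)$ was not added, this image is just $\{\phi(0)\}$. In both cases the required set is connected.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Apply Corollary \ref{cor:compact} with $X=M$. Along the resulting subsequence $\mathcal S=Z$, and (1) holds. Since $M$ is compact,
\[
\lim_{n\to\infty}E(\phi_n)=E(\phi)+\sum_im'_{p_i},\qquad\lim_{n\to\infty}E(\psi_n)=E(\psi)+\sum_im''_{p_i}.
\]
Now apply Theorem \ref{thm:local} in a small conformal chart about each $p_i$ in turn. This gives (2), the continuity of $\phi$, and the connectedness of $\{\phi(p_i)\}\cup\bigcup_l\sigma_i^l(S^2)$. The last assertion of (3) follows because $M$ and $M\setminus\partial M$ are connected.
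\end{proof}

\end{document}
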